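\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand\theenumi{\roman{enumi}}

\newcommand\Z{\mathbf Z}
\newcommand\Q{\mathbf Q}
\newcommand\C{\mathbf C}
\newcommand\PP{\mathbf P}
\newcommand\dd{\mathbf d}
\newcommand\B{\mathscr B}
\newcommand\D{\mathscr D}
\newcommand\X{\mathscr X}
\newcommand\RR{\mathscr R}
\newcommand\LL{\mathscr L}
\newcommand\OO{\mathscr O}
\newcommand\EE{\mathscr E}
\newcommand\p{\mathfrak p}
\newcommand\m{\mathfrak m}
\newcommand\eps{\varepsilon}
\newcommand\Ell{\mathrm{Ell}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\pr{pr}

\begin{document}

\title[Divided differences and toral subgroups]{Divided differences
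and toral subgroups in oriented equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada, Landweber and Sjamaar identified the equivariant K-theory of a
compact connected Lie group $G$ with the part of the
torus-equivariant K-theory killed by divided differences. We determine
all pairs, consisting of a group and an oriented equivariant
cohomology theory, for which this description is valid. The condition
is that certain abelian subgroups of $G$, read off from the prime
ideals of the coefficient rings, lie in tori. For a Borel theory it
says that the formal group has height at most $1$ at the torsion
primes of $\pi_1(G)$ and at most $2$ at the other torsion primes of
$G$. We also settle the question for the equivariant elliptic
cohomology of semisimple groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Every element of a compact connected Lie group $G$ lies in a conjugate
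of a given maximal torus $T$. Borel \cite{Bo} discovered that for
commuting pairs of elements this requires $\pi_1(G)$ to be
torsion-free, and that for commuting triples it requires $H^*(G;\Z)$
to be torsion-free. We will show that facts of this kind decide
whether a $G$-equivariant cohomology theory can be recovered from its
$T$-equivariant counterpart.

The model is K-theory. By a result of Atiyah \cite{At}, restriction
embeds $K_G^*(X)$ in $K_T^*(X)$ for every compact $G$-space $X$. The
main theorem of Harada, Landweber and Sjamaar
\cite[Theorem~4.6]{HLS} describes the image as the common kernel of
Demazure's divided difference operators. Let us say that a theory
\emph{satisfies descent} for $G$ if this description holds for all
$X$. The K-theoretic results have been extended to subgroups of
maximal rank \cite{LS} and to KK-theory \cite{Le}. For singular
cohomology, Holm and Sjamaar \cite{HS} proved descent after inverting
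the torsion primes of $G$. For other oriented theories, the general
comparison results known to us \cite{CPZ,CZZ,KK} also invert these
primes, or else assume that the characteristic homomorphism is
surjective.

Our main result, Theorem \ref{t:main}, is a necessary and sufficient
condition for descent. It applies to every $G$ and to every
equivariant theory with Thom classes and a projective space formula.
If $H\subseteq G$ is abelian, a prime ideal of the $H$-equivariant
coefficient ring has a support $A\subseteq H$, a residue
characteristic $p$ and a height $h$. Descent holds if and only if, for
all such primes, every abelian subgroup generated by $A$ and at most
$h$ elements of $p$-power order lies in a torus. In K-theory these
subgroups are topologically cyclic, so we recover the theorem of
\cite{HLS} and see why it needs no hypothesis on $G$.

For the Borel theory of a complex oriented ring spectrum the answer is
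explicit (Corollary \ref{c:borel}). The ideal $(p,v_1)$ must be the
unit ideal when $\pi_1(G)$ has $p$-torsion, and $(p,v_1,v_2)$ must be
the unit ideal when $H^*(G;\Z)$ has $p$-torsion. Thus at height $2$
nothing has to be inverted if $G$ is simply connected. For instance,
Morava E-theory of height $2$ satisfies $E^*(BG)\cong E^*(BT)^W$ for
all spin groups and all simply connected exceptional groups, at every
prime. Genuinely equivariant elliptic cohomology has no Thom classes
and needs a separate argument. We show in Theorem \ref{t:elliptic}
that it satisfies descent for a semisimple group exactly when the
group is simply connected.

A by-product is that, in an oriented theory satisfying descent, the
$G$-equivariant classes have a complement in the Weyl invariants which
is killed by $2$ (Theorem \ref{t:weyl}). In K-theory this replaces the
order of the Weyl group in \cite[Theorem~4.9]{HLS} by $2$, which is
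best possible.

The essential algebraic input at height $2$ is a theorem of Rains
\cite{Ra} on idempotents in elliptic Hecke algebras. The link between
height and commuting tuples goes back to tom Dieck \cite{tD2} and to
Hopkins, Kuhn and Ravenel \cite{HKR}. The special role of height $2$
for simply connected groups is also visible in work on motives of flag
varieties \cite{LP,SS,Ya}. We do not treat algebraic varieties, and in
the elliptic case we do not treat groups with a central torus.

\section{Oriented theories}\label{s:theories}

\subsection*{Notation}

We fix a compact connected Lie group $G$ and a maximal torus $j\colon
T\to G$, with Weyl group $W$, roots $\RR$ and positive roots $\RR^+$.
We put $N=|\RR^+|$ and give $\B=G/T$ the invariant complex structure
whose weights at the base point are the positive roots. The character
group $\X(H)$ of a group $H$ is written additively, and $\C_\lambda$
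is the module with character $\lambda$. We choose a basis
$\lambda_1,\dots,\lambda_r$ of $\X(T)$ and write
$\LL_\lambda=G\times^T\C_\lambda$. A subgroup of $G$ is \emph{toral}
if it lies in a torus of $G$, or equivalently if it has a fixed point
on $\B$.

\subsection*{The axioms}

The word ``space'' may be read throughout as finite equivariant CW
complex, as arbitrary equivariant CW complex, or as compact Hausdorff
space, according to the domain of the theory at hand. An
\emph{oriented theory} $E$ assigns to each compact Lie group $H$ a
multiplicative, graded commutative cohomology theory $E_H^*$ on
$H$-spaces, subject to the following conditions.
\begin{itemize}
\item[(A1)] $E_H^*(X)$ is contravariant in the pair $(H,X)$. If a
closed normal subgroup $H'$ acts freely on $X$, then
$E_{H/H'}^*(X/H')\to E_H^*(X)$ is an isomorphism.
\item[(A2)] Complex equivariant vector bundles have normalized,
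multiplicative Thom classes, which are natural in $(H,X)$ and induce
Thom isomorphisms.
\item[(A3)] For a complex $H$-module $V$ of dimension $n$, the
$E_H^*$-module $E_H^*(\PP(V))$ is free on $1,x,\dots,x^{n-1}$, where
$x$ is the Euler class of $\OO(1)$.
\end{itemize}
Here $E_H^*$ also denotes the cohomology of a point. We write $R_H$
for its even part, which is a commutative ring, and $e_\lambda\in
E_H^2$ for the Euler class of $\C_\lambda$. Examples are equivariant
K-theory \cite{Se1} and the \emph{Borel theory} $E^*(EH\times^HX)$ of
any homotopy commutative complex oriented ring spectrum.

It follows from (A1) that inner automorphisms act trivially and that
$E_T^*(X)\cong E_G^*(X\times\B)$ for a $G$-space $X$. For a closed
complex $H$-manifold $Y$, the Pontryagin-Thom construction gives an
$E_H^*(X)$-linear map $\int_Y\colon E_H^*(X\times Y)\to E_H^*(X)$,
natural in $(H,X)$. Taking $Y=\B$ we obtain
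$$j_*\colon E_T^*(X)\to E_G^{*-2N}(X).$$

Tom Dieck's equivariant cobordism $MU_H^*$ satisfies (A1) and (A2),
though not (A3). On finite complexes it maps to any theory satisfying
(A1) and (A2), compatibly with products, change of groups and Thom
classes \cite{tD1,Ok}. Axiom (A3) will be used only in Lemma
\ref{l:euler}(ii),(iii) and in Section \ref{s:primes}.

\subsection*{Euler classes}

The first lemma is standard; cf.\ \cite{Se1}.

\begin{lemma}\label{l:cells}
Let $Y$ be a finite $H$-complex with cells of types
$H/H_1,\dots,H/H_m$.
\begin{enumerate}
\item If $b_i\in R_H$ restricts to $0$ in $R_{H_i}$, then $b_1\cdots
b_m$ maps to $0$ in $E_H^*(Y)$.
\item If $H$ is abelian and a closed subgroup $A$ has no fixed point
on $Y$, then a product of classes $e_\lambda$ with $\lambda|_A\ne0$
maps to $0$ in $E_H^*(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two classes vanish on the two members of an open cover, their
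product vanishes. Induction on the number of cells gives (i). For
(ii), note that $A\not\subseteq H_i$, so some character is trivial on
$H_i$ but not on $A$. Let $b_i$ be its Euler class.
\end{proof}

Part (i) of the next lemma is the basic property of Hausmann's global
group laws \cite{Ha}.

\begin{lemma}\label{l:euler}
\begin{enumerate}
\item The kernel of $R_{H\times T}\to R_H$ is generated by
$e_{\lambda_1},\dots,e_{\lambda_r}$.
\item For $\lambda,\mu\in\X(H)$, the class $e_\lambda-e_\mu$ is a unit
multiple of $e_{\lambda-\mu}$.
\item Let $\mathfrak d$ be the kernel of the restriction $R_{T\times
T}\to R_T$ to the diagonal. Then $\mathfrak d$ is generated by the
classes $e_{(-\lambda_i,\lambda_i)}$, and also by the classes
$\pr_2^*e_{\lambda_i}-\pr_1^*e_{\lambda_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=1$, (i) is the Gysin sequence of the unit circle in
$\C_{\lambda_1}$. Restriction to a direct factor is surjective, so the
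general case follows by induction.

The line $\PP(\C_{-\lambda}\oplus\C_{-\mu})$ is the one-point
compactification of $\C_{\lambda-\mu}$, and $x$ restricts to
$e_\lambda$ at $0$ and to $e_\mu$ at $\infty$. The cohomology relative
to $\infty$ is freely generated by the Thom class, and by (A3) also by
$x-e_\mu$. These generators differ by a unit. Restricting them to $0$
gives (ii).

The automorphism $(t,t')\mapsto(t,t^{-1}t')$ takes the diagonal to
$T\times1$. So the first claim of (iii) follows from (i), and the
second then follows from (ii).
\end{proof}

Put $L=MU_T^*$. The ring $MU_H^*$ is concentrated in even degrees for
all abelian $H$ \cite{Co}. By the Gysin sequence, for $\lambda\ne0$
the class $e_\lambda$ is therefore not a zero divisor in $L$, and it
generates the kernel of restriction to $\ker\lambda$. In particular
$e_{-\lambda}/e_\lambda$ is a unit of $L$. We put
$$\dd=\prod_{\alpha\in\RR^+}e_\alpha,\qquad Q=L[\dd^{-1}].$$
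Then $w(\dd)/\dd$ is a unit of $L$ for every $w\in W$.

\section{The Hecke algebra $\D$}\label{s:hecke}

In this section we let divided differences act on $E_T^*(X)$, where
$X$ is any $G$-space. The construction adapts those of
\cite{BE,CZZ,HS,KoKu}. We give the details because the Euler classes
may be zero divisors in $E_T^*(X)$.

\subsection*{Push-pull operators}

Let $M=MU_T^*(\B)$, and write $f(w)\in L$ for the restriction of $f\in
M$ to the fixed point $wT$. Choose a total order on $W$ compatible
with length and filter $\B$ by adding one Bruhat cell at a time. The
quotients are representation spheres and $L$ is even. Hence $M$ has an
$L$-basis $(\xi_w)$ of lifts of the Thom classes of the cells. We have
$\xi_w(v)=0$ for $v<w$, and $\xi_w(w)$ is a unit multiple of
$\dd_w=\prod e_\beta$, the product over $\beta\in\RR^+$ with
$w^{-1}\beta\notin\RR^+$. The same filtration and the Thom isomorphism
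show that the product map
\begin{equation}\label{e:kunneth}
E_T^*(X)\otimes_LM\longrightarrow E_T^*(X\times\B)
\end{equation}
is an isomorphism.

We define $\D=\Hom_L(M,L)$. The matrix $(\xi_w(v))$ is invertible over
$Q$, so each $\Delta\in\D$ has the form $f\mapsto\sum_wc_wf(w)$ with
unique $c_w\in Q$. We identify $\Delta$ with the element $\sum_wc_ww$
of the twisted group ring $Q[W]$. Restriction of groups gives a ring
homomorphism
$$
\chi\colon E_T^*(X)\cong E_G^*(X\times\B)\longrightarrow
E_T^*(X\times\B)\cong E_T^*(X)\otimes_LM,
$$
and for $a\in E_T^*(X)$ we put
\begin{equation}\label{e:action}
\Delta(a)=(1\otimes\Delta)\chi(a).
\end{equation}
These operators are natural in $X$ and $E$. They are
$E_G^*(X)$-linear, because $\chi(j^*b)=j^*b\otimes1$. The restriction
of $\chi(a)$ to $X\times\{wT\}$ is $w(a)$, so $L[W]\subseteq\D$ acts
in the usual way. Clearing denominators, we see that
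$\Delta(a)=\sum_wc_ww(a)$ whenever $\dd$ is not a zero divisor in
$E_T^*(X)$.

For a root $\alpha$ let $G_\alpha\supseteq T$ be the connected
subgroup with roots $\pm\alpha$, with $\alpha$ taken to be positive.
By the fixed point formula \cite{tD1}, integration over $\B$ and over
$G_\alpha/T$ are the elements
$$
\partial=\sum_{w\in W}w\circ\dd^{-1},\qquad
\delta_\alpha=(1+s_\alpha)\circ e_\alpha^{-1}
$$
of $\D$. By naturality of integration, $\partial$ acts as $j^*j_*$,
and $\delta_\alpha$ acts as the corresponding operator for $G_\alpha$.
The \emph{divided difference}
$$
\delta'_\alpha=e_\alpha^{-1}(1-s_\alpha)
=\frac{e_{-\alpha}}{e_\alpha}\bigl(\delta_\alpha(1)-\delta_\alpha\bigr)
$$
also belongs to $\D$. In K-theory $\delta_\alpha$ and $\delta'_\alpha$
are, up to the Bott class, the operators of \cite{HLS}.

\begin{theorem}\label{t:hecke}
\begin{enumerate}
\item $\D$ is a subring of $Q[W]$. As a left $L$-module it is spanned
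by the monomials in the $\delta'_\alpha$ with $\alpha$ simple.
\item Formula \eqref{e:action} makes $E_T^*(X)$ a left $\D$-module,
and
\begin{equation}\label{e:leibniz}
\delta'_\alpha(ab)=\delta'_\alpha(a)b+s_\alpha(a)\delta'_\alpha(b).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\D'$ be the subring generated by $L$ and the simple
$\delta_\alpha$. For $u\in L$ we have $\delta'_\alpha\circ
u=\delta'_\alpha(u)+s_\alpha(u)\delta'_\alpha$ and $\delta_\alpha\circ
u=\delta'_\alpha(u)+s_\alpha(u)\delta_\alpha$. So $\D'$ is spanned
over $L$ by the monomials in the simple $\delta_\alpha$, and also by
those in the simple $\delta'_\alpha$. By the fixed point formula,
$\delta_{\alpha_1}\cdots\delta_{\alpha_l}$ is integration over the
Bott-Samelson variety $G_{\alpha_1}\times^T\dots\times^TG_{\alpha_l}/T$.
Hence $\D'\subseteq\D$. For a reduced expression of $w$ this monomial
involves only elements $v\le w$, and the coefficient of $w$ is a unit
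multiple of $\dd_w^{-1}$. Choose one such monomial for each $w$. Their
values on the basis $(\xi_w)$ form a triangular matrix with units on
the diagonal, so they span $\D$. This proves (i).

The identity $(\Delta_1\Delta_2)(a)=\Delta_1(\Delta_2(a))$ holds when
$\dd$ is not a zero divisor, and in particular for $E=MU$ and $X=\B$.
In general $E_T^*(X)$ embeds in $E_T^*(X')$, where $X'=X\times\B$, so
it is enough to treat $X'$. Apply \eqref{e:kunneth} after
interchanging the two factors $\B$ in
$E_T^*(X')=E_G^*(X\times\B\times\B)$. It shows that $E_T^*(X')$ is
generated over $E_G^*(X')$ by the pullback of $M$ along $X'\to\B$. The
identity now follows by linearity and naturality.

Finally, as a functional on $M$, $\delta'_\alpha$ takes the value
$\delta'_\alpha(f)g(1)+f(s_\alpha)\delta'_\alpha(g)$ on $fg$. Since
$\chi$ is multiplicative, this gives \eqref{e:leibniz}.
\end{proof}

\subsection*{The augmentation left ideal}

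Following \cite{HLS}, we put $I(\D)=\{\Delta\in\D\mid\Delta(1)=0\}$
and call a class \emph{Hecke invariant} if $I(\D)$ kills it. Since
$1-w\in I(\D)$, such a class is Weyl invariant.

\begin{lemma}\label{l:invariant}
A class $a\in E_T^*(X)$ is Hecke invariant if and only if
$\delta'_\alpha(a)=0$ for all simple $\alpha$, if and only if
$\chi(a)=a\otimes1$. Hence $E_T^*(X)^{I(\D)}$ is a subring containing
$j^*E_G^*(X)$, and every $\Delta\in\D$ is linear over this subring.
\end{lemma}

\begin{proof}
By Theorem \ref{t:hecke}(i), $I(\D)$ is spanned by the nonempty
monomials in the simple $\delta'_\alpha$. This gives the first
equivalence. Invariance also means that $\Delta(a)=\Delta(1)a$ for all
$\Delta$. As $M$ is free of finite rank, this says that
$\chi(a)=a\otimes1$.
\end{proof}

\section{Descent}\label{s:descent}

We say that $E$ \emph{satisfies descent for $G$} if
$$j^*\colon E_G^*(X)\longrightarrow E_T^*(X)^{I(\D)}$$
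is an isomorphism for every $G$-space $X$. We first reduce this to a
question about a point. The projection in the following proof is the
one used in \cite{HLS,HS}.

\begin{proposition}\label{p:descent}
The following are equivalent.
\begin{enumerate}
\item $E$ satisfies descent for $G$.
\item $j^*$ is injective for every compact $G$-manifold with boundary.
\item $j_*(u_0)=1$ for some $u_0\in E_T^{2N}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (iii). Then $j_*(u_0j^*b)=b$, so $j^*$ is injective. If $a$ is
Hecke invariant, then $j^*j_*(u_0a)=\partial(u_0)a=a$ by Lemma
\ref{l:invariant}. This proves (i), which clearly implies (ii).

Assume (ii). Embed $\B$ in a complex $G$-module $V$ as in the
definition of $j_*$. Let $X$ be the complement in $S^V$ of an open
tubular neighbourhood of $\B$. In the exact sequence
$$E_G^*(S^V,X)\to E_G^*(S^V,\infty)\to E_G^*(X,\infty)$$
the Thom isomorphisms identify the first map with $j_*\colon E_T^*\to
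E_G^*$. Since $X$ misses a $T$-fixed point of $V$, the inclusion $X\to
S^V$ is $T$-equivariantly null-homotopic relative to $\infty$. By (ii)
the second map is therefore zero, so $j_*$ is surjective.
\end{proof}

\subsection*{Weyl invariants}

\begin{lemma}\label{l:two}
Let $a\in E_T^*(X)^W$. Then $2a$ is Hecke invariant, and so is $a^2$
if $a$ is even.
\end{lemma}

\begin{proof}
In $\D$ we have $\delta'_\alpha s_\alpha=-\delta'_\alpha$, so
$2\delta'_\alpha(a)=0$. For even $a$, \eqref{e:leibniz} gives
$\delta'_\alpha(a^2)=2a\delta'_\alpha(a)=0$.
\end{proof}

\begin{theorem}\label{t:weyl}
If $E$ satisfies descent for $G$, then $E_T^*(X)^W$ is the direct sum
of $j^*E_G^*(X)$ and a group killed by $2$. Hence $E_G^*(X)\cong
E_T^*(X)^W$ if $E_T^*(X)$ has no $2$-torsion.
\end{theorem}

\begin{proof}
The operator $\pi(a)=\partial(u_0a)$ projects $E_T^*(X)^W$ onto the
Hecke invariants. If $a$ lies in its kernel, then $2a=\pi(2a)=0$ by
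Lemma \ref{l:two}.
\end{proof}

In particular $K_G^*(X)[\frac12]\cong K_T^*(X)[\frac12]^W$ for all $G$
and $X$. The second summand can be nonzero \cite[Example~4.8]{HLS}.

\section{The torsion ideal}\label{s:ideal}

The \emph{torsion ideal} $J(G)\subseteq MU^*$ is the ideal generated
by the nonequivariant integrals over $\B$ of all monomials in the
classes $c_1(\LL_{\lambda_i})\in MU^2(\B)$. These classes are
nilpotent, so by the formal group law the $MU^*$-algebra they generate
contains every $c_1(\LL_\lambda)$. Thus $J(G)$ is independent of the
basis and contains the Euler number $|W|$ of $\B$. Its degree $0$ part
is generated by Grothendieck's torsion index. In this section we
determine the primes containing $J(G)$. For certain groups the answer
is implicit in Yagita's calculations \cite{Ya}.

A ring homomorphism $\phi$ from $MU^*$ to a field $k$ (gradings are
ignored) defines a formal group law $F$ over $k$. If $k$ has
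characteristic $p>0$, then $F$ has a height $h\in\{1,2,\dots,\infty\}$.
Let $v_i\in MU^*$ be the coefficient of $x^{p^i}$ in the universal
$p$-series and let $I_n=(p,v_1,\dots,v_{n-1})$. Then $h\ge n$ if and
only if $\phi(I_n)=0$. The ideal $I_n$ is prime, and over the fraction
field of $MU^*/I_n$ the height is exactly $n$.

\subsection*{Traces on formal groups and elliptic curves}

Suppose that $h<\infty$. Let $S=k[[x_1,\dots,x_r]]$ be the coordinate
ring of the formal group $\Hom(\X(T),F)$. There is a $W$-equivariant
homomorphism $L\to MU^*(BT)\to S$ sending $e_{\lambda_i}$ to $x_i$.
The image of $\dd$, which we again call $\dd$, is nonzero because $h$
is finite.

\begin{lemma}\label{l:formal}
Let $h<\infty$. Then $\phi(J(G))\ne0$ if and only if $\sum_ww(f)=1$
for some $f\in\dd^{-1}S$. For given $G$, this condition depends only
on $p$ and $h$.
\end{lemma}

\begin{proof}
Put $\partial_S(u)=\sum_ww(u/\dd)$ for $u\in S$. If $u$ is a monomial
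in the $x_i$, then $\partial_S(u)$ is the image of the corresponding
element of $\partial(L)$. So it lies in $S$, and its constant term is
the image under $\phi$ of the corresponding generator of $J(G)$. The
operator $\dd\partial_S=\sum_w(\dd/w(\dd))w$ preserves each power of
the maximal ideal. Since $\dd S$ is closed, it follows that
$\partial_S(S)\subseteq S$. It also follows that $\partial_S(u)$ has
no constant term if the order of $u$ exceeds that of $\dd$. Thus
$\phi(J(G))\ne0$ if and only if some $\partial_S(u)$ is a unit. Such a
unit is $W$-invariant, so we can divide $u$ by it. This proves the
first assertion.

The first condition is unaffected by field extensions. The second
depends only on the isomorphism class of $F$, since a change of
coordinate multiplies $\dd$ by a unit. By Lazard's theorem \cite{La},
formal group laws over an algebraically closed field are classified by
their height.
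\end{proof}

For an elliptic curve $C$ and a compact abelian Lie group $H$ put
$C_H=\Hom(\X(H),C)$. Each root defines a homomorphism $C_T\to C$. Let
$\Theta$ be the divisor $\sum_{\alpha\in\RR^+}\ker\alpha$ on $C_T$,
the kernels being taken as schemes.

\begin{theorem}[{Rains \cite[Proposition~4.16]{Ra}}]\label{t:rains}
Let $G$ be simply connected and let $C$ be an elliptic curve over an
algebraically closed field of any characteristic. There exists $f\in
H^0(C_T,\OO(\Theta))$ with $\sum_ww(f)=1$.
\end{theorem}

(In the language of \cite{Ra}, the root kernel is trivial, because
$C_T$ is the product of the images of $C$ under the simple coroots.
The operator $(\sum_ww)\circ f$ is the resulting symmetric
idempotent.)

\subsection*{The primes containing the torsion ideal}

We shall use the following results of Borel \cite{Bo}; see also
\cite{St}. If $\pi_1(G)$ has $p$-torsion, then $G$ contains a non-toral
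subgroup $(\Z/p)^2$. If $H^*(G;\Z)$ has $p$-torsion, then $G$ contains
a non-toral elementary abelian $p$-subgroup of rank at most $3$. If
$H^*(G;\Z)$ has no $p$-torsion, then $H^*(BT;\Z/p)\to H^*(\B;\Z/p)$ is
surjective.

\begin{theorem}\label{t:ideal}
Let $\phi\colon MU^*\to k$ have characteristic $p>0$ and height
$h\le\infty$. The following are equivalent.
\begin{enumerate}
\item $\phi(J(G))\ne0$.
\item Every finite abelian $p$-subgroup of $G$ with at most $h$
generators is toral.
\item Either $h=1$, or $h=2$ and $\pi_1(G)$ has no $p$-torsion, or
$H^*(G;\Z)$ has no $p$-torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is a version of tom Dieck's fixed point theorem
\cite{tD2}. Let $P=\prod_{i=1}^n\Z/p^{a_i}$ be a non-toral subgroup
with $n\le h$. Choose a formal group law $F'$, with reduction of
height $n$, over the ring of integers $O$ of a finite extension of
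$\Q_p$. Let $\m\subseteq O$ be the maximal ideal. The torsion points
of $F'$ over an algebraic closure form a group $(\Q_p/\Z_p)^n$. After
enlarging $O$ we can therefore embed $\X(P)$ in $F'(\m)$. We have
$$MU^*(BP)=MU^*[[y_1,\dots,y_n]]/([p^{a_1}](y_1),\dots,[p^{a_n}](y_n));$$
see \cite[\S\,5]{HKR}. So the embedding defines a ring homomorphism
$\psi\colon MU_P^*\to MU^*(BP)\to O$ with $\psi(e_\lambda)\ne0$ for
all $\lambda\ne0$. Modulo $\m$, the map $\psi$ factors through the
restriction $MU_P^*\to MU^*$.

Each generator of $J(G)$ is the restriction of a class $z=\int_\B c$
with $c\in MU_P^*(\B)$. As $P$ has no fixed point on $\B$, Lemma
\ref{l:cells}(ii) shows that $z$ is killed by a product of classes
$e_\lambda$ with $\lambda\ne0$. Hence $\psi(z)=0$, and so $J(G)$ maps
to $0$ in $O/\m$. By Lemma \ref{l:formal} it also maps to $0$ in the
fraction field of $MU^*/I_n$. Thus $J(G)\subseteq I_n\subseteq\ker\phi$.

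That (ii) implies (iii) follows from Borel's results.

Assume (iii). If $H^*(G;\Z)$ has no $p$-torsion, some monomial of
degree $N$ in the $c_1(\LL_{\lambda_i})$ has an integral in $MU^0=\Z$
which is prime to $p$, so (i) holds. If $h=1$, by Lemma \ref{l:formal}
we may take $\phi$ to be the Todd genus modulo $p$. It has the value
$1$ on $[\B]\in J(G)$.

Finally let $h=2$, and suppose that the order $m$ of the torsion
subgroup of $\pi_1(G)$ is prime to $p$. The universal cover $\tilde G$
of $[G,G]$ has the same flag manifold as $G$. If $\lambda$ is a weight
of $\tilde G$, then $m\lambda$ comes from $\X(T)$. The $m$-series of
$F$ has a compositional inverse, so $c_1(\LL_\lambda)$ is a polynomial
in $c_1(\LL_{m\lambda})$ in the algebra $k\otimes_{MU^*}MU^*(\B)$. We
may therefore assume that $G=\tilde G$. By Lemma \ref{l:formal} we may
also assume that $F$ is the formal group of a supersingular elliptic
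curve $C$ over an algebraically closed field. Then $S$ is the
completed local ring of $C_T$ at $0$, and $\dd$ is an equation for
$\Theta$. Theorem \ref{t:rains} supplies the function required in
Lemma \ref{l:formal}.
\end{proof}

\begin{corollary}\label{c:borel}
The Borel theory of a homotopy commutative complex oriented ring
spectrum $E$ satisfies descent for $G$ if and only if
\begin{enumerate}
\item $(p,v_1)E^*=E^*$ for every $p$ such that $\pi_1(G)$ has
$p$-torsion, and
\item $(p,v_1,v_2)E^*=E^*$ for every $p$ such that $H^*(G;\Z)$ has
$p$-torsion.
\end{enumerate}
\end{corollary}

\begin{proof}
A class in $E^0(BG)$ is a unit if its restriction to a point is a
unit. Indeed, multiplication by it is then bijective on the cohomology
of each skeleton, and hence on that of $BG$ by the Milnor sequence.
The restriction of $j_*E^*(BT)$ to a point is $J(G)E^*$. By
Proposition \ref{p:descent}, descent therefore holds if and only if no
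prime of the even part of $E^*$ contains $J(G)$. Now apply Theorem
\ref{t:ideal}, recalling that $|W|\in J(G)$.
\end{proof}

\begin{example}
In singular cohomology $v_1=v_2=0$. So descent holds if and only if
the torsion primes are invertible in the coefficient ring; cf.\
\cite{HS}. If the formal group of $E$ comes from a smooth elliptic
curve, then condition (ii) is automatic, and descent holds whenever
$\pi_1(G)$ is torsion-free.
\end{example}

\begin{example}
Let $E$ be Morava E-theory of height $2$ at $p$, and suppose that
$\pi_1(G)$ has no $p$-torsion. Since $E^*(BT)$ is torsion-free,
Theorem \ref{t:weyl} gives $E^*(BG)\cong E^*(BT)^W$. The sequence
$(p,v_1)$ is regular on $E^*(BT)$, hence on its direct summand
$E^*(BG)$. It follows that the Morava K-theory $K(2)^*(BG)$ is
concentrated in even degrees. At heights $3$ and above, descent fails
as soon as $H^*(G;\Z)$ has $p$-torsion.
\end{example}

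\section{Toral primes}\label{s:primes}

In this section $E$ is an arbitrary oriented theory. Let $H$ be a
closed abelian subgroup of $G$, and let $\p$ be a prime ideal of
$R_H$, not necessarily homogeneous. By Lemma \ref{l:euler}(ii), the
characters $\lambda$ with $e_\lambda\in\p$ form a group. So there is a
unique closed subgroup $A\subseteq H$ such that
$$e_\lambda\in\p\iff\lambda|_A=0.$$
As in Segal's work on representation rings \cite{Se2}, we call $A$ the
\emph{support} of $\p$. Let $k$ be the residue field of $\p$, let $p$
be its characteristic, and let $h$ be the height of $MU^*\to R_H\to k$.
We put $h=0$ if $p=0$.

We call $\p$ \emph{toral} if, for every integer $n$ with $0\le n\le h$,
every abelian subgroup of $G$ generated by $A$ and $n$ elements of
$p$-power order is toral. We begin with the case $H=T$, for which we
write $\eps\colon R_T\to k$ for the residue map.

\subsection*{Primes with central support}

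\begin{lemma}\label{l:central}
Let $\p$ be a prime of $R_T$ whose support $A$ is central in $G$. Then
$\partial(R_T)\not\subseteq\p$ if and only if $J(G)$ has nonzero image
in $k$.
\end{lemma}

\begin{proof}
Put $\Lambda=k\otimes_{R_T}E_T^{\mathrm{even}}(\B)$. Integration
induces a $k$-linear form $\int\colon\Lambda\to k$, and
$\eps\partial(u)=\int\chi(u)$ for $u\in R_T$.

The torus $\bar T=T/A$ acts on $\B$. A Bruhat basis of
$MU_{\bar T}^*(\B)$ gives bases of both $E_T^*(\B)$ and $MU^*(\B)$.
The map $MU_{\bar T}^*\to R_T\to k$ kills the Euler classes of all
characters of $\bar T$. By Lemma \ref{l:euler}(i) it factors through
$MU^*$. Consequently
$$
\Lambda\cong k\otimes_{MU_{\bar T}^*}MU_{\bar T}^*(\B)\cong
k\otimes_{MU^*}MU^*(\B),
$$
compatibly with integration. It remains to show that the $k$-span of
$\chi(R_T)$ in $\Lambda$ is the $k$-algebra generated by the
$c_1(\LL_{\lambda_i})$.

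Let $T\times T$ act on $G$ by left and right multiplication, and
consider
$$
\theta\colon R_{T\times T}\longrightarrow
E_{T\times T}^{\mathrm{even}}(G)\cong E_T^{\mathrm{even}}(\B)
\longrightarrow\Lambda.
$$
We have $\theta\pr_1^*=\eps$ and $\theta\pr_2^*=\chi$. The class
$\theta(e_{(-\lambda,\lambda)})$ is the Euler class of
$\C_{-\lambda}\otimes\LL_\lambda$. The group $A$ acts trivially on
this bundle, so the isomorphism above takes this class to the
nilpotent element $c_1(\LL_\lambda)$. By Lemma \ref{l:euler}(iii),
$\theta$ therefore kills a power of $\mathfrak d$.

Now $R_{T\times T}=\pr_1^*R_T\oplus\mathfrak d$. Hence the $k$-span of
the image of $\theta$ is generated as a $k$-algebra by the image of
any set of generators of the ideal $\mathfrak d$. The first set in
Lemma \ref{l:euler}(iii) shows that this span is the algebra generated
by the $c_1(\LL_{\lambda_i})$. The second set shows that it is the
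$k$-span of $\chi(R_T)$.
\end{proof}

\subsection*{Reduction to the centralizer}

\begin{proposition}\label{p:local}
A prime $\p$ of $R_T$ is toral if and only if
$\partial(R_T)\not\subseteq\p$.
\end{proposition}

\begin{proof}
If $p=0$, both conditions hold, because $A\subseteq T$ and
$\partial(\dd)=|W|$. Assume that $p>0$. Let $Z$ be the centralizer of
$A$ in $G$. Its identity component $Z_0$ has maximal torus $T$ and
root system $\RR_0=\{\alpha\in\RR\mid e_\alpha\in\p\}$. Let $W_0$,
$\dd_0$ and $\partial_0$ be the analogues for $Z_0$ of $W$, $\dd$ and
$\partial$. As an element of $\D$, $\partial_0$ is integration over
$Z_0/T\subseteq\B$. The pointwise stabilizer of $A$ in $W$ is
$W_A=\Gamma\ltimes W_0$, where $\Gamma\cong Z/Z_0$ is the subgroup of
$W_A$ preserving $\RR_0\cap\RR^+$.

We first show that
\begin{equation}\label{e:inertia}
\eps\circ w=\eps\iff w\in W_A.
\end{equation}
If $\eps w=\eps$, then $e_{w\lambda-\lambda}\in\p$ for all $\lambda$
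by Lemma \ref{l:euler}(ii), which means that $w\in W_A$. Conversely,
$w(u)-u$ is the pullback of $\pr_2^*u-\pr_1^*u\in\mathfrak d$ along
$t\mapsto(t,w^{-1}tw)$. By Lemma \ref{l:euler}(iii) it lies in the
ideal generated by the $e_{w\lambda_i-\lambda_i}$. This ideal is
contained in $\p$ if $w\in W_A$.

Let $\Sigma$ be a set of representatives for the cosets $W_Av$, with
$1\in\Sigma$. Put
$$
q=\prod_{\beta\in\RR\setminus\RR_0}e_\beta,\qquad
q_v=q\,\dd_0/v(\dd)\quad(v\in\Sigma).
$$
Each $q_v$ is a unit multiple of the product of the $e_\beta$ with
$\beta\in\RR^+\setminus\RR_0$. So $q$ and $q_v$ lie in $L$ and have
nonzero image in $k$. Since $q$ is $W_A$-invariant, we have in $\D$
the identity
$$
q\,\partial=\sum_{\gamma\in\Gamma}\sum_{v\in\Sigma}
\gamma\circ\partial_0\circ q_v\circ v.
$$
Using \eqref{e:inertia} we deduce that for $u\in R_T$
\begin{equation}\label{e:local}
\eps(q)\,\eps\partial(u)
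=|\Gamma|\sum_{v\in\Sigma}\eps\partial_0\bigl(q_v\,v(u)\bigr).
\end{equation}

We claim that $\eps\partial\ne0$ if and only if $p\nmid|\Gamma|$ and
$\eps\partial_0\ne0$. Necessity is clear from \eqref{e:local}. For
sufficiency, extend $\eps$ and all operators $k$-linearly to
$k\otimes_\Z R_T$, and let $\m$ be the kernel of $\eps$ in this ring.
For $\alpha\in\RR_0$ we have $s_\alpha\m=\m$, so
$\delta'_\alpha(\m^{i+1})\subseteq\m^i$ by \eqref{e:leibniz}. Theorem
\ref{t:hecke}(i), applied to $Z_0$, now shows that $\eps\partial_0$
kills some power $\m^l$. By \eqref{e:inertia}, the ideals $v^{-1}\m$
with $v\in\Sigma$ are distinct maximal ideals. Choose $u'$ with
$\eps\partial_0(u')\ne0$. By the Chinese remainder theorem there is a
$u$ with $q_1u\equiv u'$ modulo $\m^l$ and $v(u)\in\m^l$ for all
$v\in\Sigma\setminus\{1\}$. The right-hand side of \eqref{e:local} is
then $|\Gamma|\,\eps\partial_0(u')\ne0$. This proves the claim.

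The group $A$ is central in $Z_0$. By Lemma \ref{l:central} and
Theorem \ref{t:ideal}, applied to $Z_0$, we conclude that
$\eps\partial\ne0$ if and only if
\begin{itemize}
\item[(a)] $p$ does not divide $|Z/Z_0|$, and
\item[(b)] every finite abelian $p$-subgroup of $Z_0$ with at most $h$
generators lies in a torus of $Z_0$.
\end{itemize}
Condition (a) is equivalent to all elements of $Z$ of $p$-power order
being in $Z_0$. Indeed, suppose that $z\in Z$ has order $p$ modulo
$Z_0$. The closed subgroup generated by $z$ is the product of a torus
and a finite cyclic group, and the $p$-part of the latter is not
contained in $Z_0$. As $h\ge1$, conditions (a) and (b) together
therefore say that every finite abelian $p$-subgroup $P$ of $Z$ with
at most $h$ generators lies in a torus of $Z_0$.

Every maximal torus of $Z_0$ contains $A$, and every torus containing
$A$ lies in $Z_0$. So $P$ lies in a torus of $Z_0$ if and only if $AP$
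is toral in $G$. Thus (a) and (b) hold if and only if $\p$ is toral.
\end{proof}

\subsection*{The descent theorem}

The last step of the next proof is a nilpotence argument in the manner
of Quillen; cf.\ \cite{MNN}.

\begin{theorem}\label{t:main}
Let $E$ be an oriented theory and $G$ a compact connected Lie group.
The following are equivalent.
\begin{enumerate}
\item For every $G$-space $X$, restriction identifies $E_G^*(X)$ with
$E_T^*(X)^{I(\D)}$.
\item For every closed abelian subgroup $H$ of $G$, every prime ideal
of $R_H$ is toral.
\end{enumerate}
If these conditions fail, then $j^*$ fails to be injective for some
compact $G$-manifold with boundary.
\end{theorem}

\begin{proof}
The last assertion is part of Proposition \ref{p:descent}. Assume (i),
and choose $u_0\in E_G^*(\B)$ with $\int_\B u_0=1$. Let $\p$ be a
prime of $R_H$ with support $A$. If $A$ were not toral, Lemma
\ref{l:cells}(ii) would give an element $z\in R_H\setminus\p$ which
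vanishes in $E_H^*(\B)$. Then $z=\int_\B zu_0=0$, which is absurd. So
$gAg^{-1}\subseteq T$ for some $g$. Characters of $A$ extend to $H$,
so conjugation by $g$ extends from $A$ to a homomorphism $\rho\colon
H\to T$. The prime $(\rho^*)^{-1}(\p)$ of $R_T$ has support $gAg^{-1}$
and the same characteristic and height as $\p$. It does not contain
$\partial(u_0)=1$, so it is toral by Proposition \ref{p:local}. Hence
$\p$ is toral.

Assume (ii). By Lemma \ref{l:invariant}, $\partial(R_T)$ is an ideal
of the ring $R_T^{I(\D)}$. The ring $R_T$ is integral over $R_T^W$,
which by Lemma \ref{l:two} is integral over $R_T^{I(\D)}$. If
$\partial(R_T)$ were a proper ideal, it would therefore lie in a prime
of $R_T$, contrary to Proposition \ref{p:local}. Taking a homogeneous
component, we find $u\in E_T^{2N}$ with $\partial(u)=1$. Put
$b=1-j_*(u)$, so that $j^*b=0$. We will show that $b$ is nilpotent.
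Then $j_*(u)$ is a unit, and (i) follows from Proposition
\ref{p:descent}.

Suppose that $b$ is not nilpotent. Closed subgroups satisfy the
descending chain condition, so there is a minimal closed subgroup $H$
for which $b|_H$ is not nilpotent. It is not toral, because $j^*b=0$.
We assert that there is a compact $H$-manifold $Y$ without fixed
points such that $E_H^*\to E_H^*(Y)$ is injective.

If $H$ is not abelian, take $Y=\PP(V)$ with $V$ irreducible of
dimension greater than $1$, and use (A3). If $H$ is abelian, then by
(ii) no prime of $R_H$ has support $H$. So the multiplicative set
generated by the $e_\lambda$ with $\lambda\ne0$ contains $0$. In other
words, some module $V$ with $V^H=0$ has Euler class $0$. By the Gysin
sequence we can take $Y$ to be its unit sphere.

By the minimality of $H$, the class $b$ is nilpotent on every isotropy
group of $Y$. By Lemma \ref{l:cells}(i) it is nilpotent in $E_H^*(Y)$,
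and hence in $E_H^*$. This is a contradiction.
\end{proof}

\begin{example}
Let $E$ be K-theory. A prime with support $A$ embeds $\X(A)$ in
$k^\times$, so $\pi_0(A)$ is cyclic and its order is invertible in
$k$. The height is at most $1$. An abelian group generated by $A$ and
at most one element of $p$-power order again has a cyclic group of
components. It therefore has a topological generator and is toral.
Thus all primes are toral for all $G$, and Theorem \ref{t:main}
specializes to \cite[Theorem~4.6]{HLS}. Applied to representable
K-theory, it gives the same statement for arbitrary $G$-CW complexes;
cf.\ \cite[Remark~4.2]{HLS}.
\end{example}

\section{Equivariant elliptic cohomology}\label{s:elliptic}

Fix an oriented spectral elliptic curve over an even periodic
$E_\infty$-ring. We assume that the degree $0$ coefficient ring $O$ is
Noetherian and that $\Q\otimes O\ne0$. Let $C$ be the underlying
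elliptic curve over $O$. Following ideas of Lurie, Gepner and Meier
\cite{GM} attach to these data an equivariant cohomology theory.
Gepner, Linskens and Pol \cite{GLP} represent it by a global ring
spectrum for the family of abelian groups. Right induction
\cite[\S\,4.5]{Sc} extends it to a genuine $G$-ring spectrum $\Ell$.
(Further results for groups with torsion-free fundamental group are
stated in \cite[\S\,2]{To}; we do not use them.) We need the following
properties.
\begin{itemize}
\item[(E1)] A class in $\Ell_G^0$ is a unit if its restriction to each
closed abelian subgroup is a unit.
\item[(E2)] For abelian $H$ there is an exact contravariant functor
$\EE_H$ from finite $H$-spectra to quasi-coherent sheaves on an even
periodic spectral scheme with underlying scheme $C_H$. Its global
sections compute $\Ell_H^*$, and $\EE_H(H/H'_+)$ is the direct image
of the structure sheaf for $H'$.
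\item[(E3)] Let $V$ be a complex $T$-module with nonzero weights
$\mu_i$. Then $\EE_T(S^{-V})$ is even, with
$\pi_0=\OO(\sum_i\ker\mu_i)$, and $S^{-V}\to S^0$ induces the
inclusion of $\OO$ in this sheaf.
\end{itemize}
Property (E1) holds for any spectrum right induced from abelian
groups. For the others see \cite{GM,GLP}. For abelian $H$ the dual of
an orbit is a desuspension of that orbit. So by (E2) the homology
sheaf of a finite $H$-CW pair $(Y,Y')$ is supported on the union of
the $C_{H'}$, where $H'$ runs over the isotropy groups of $Y\setminus
Y'$.

The theory $X\mapsto\Ell_T^*(X)$ on $G$-spectra is represented by the
function spectrum $F(\B_+,\Ell)$. Let $\D_{\mathrm{ell}}$ be its
graded ring of $\Ell$-module endomorphisms. Additively this is the
$T$-equivariant homology of $\B$, just as $\D$ is in cobordism. Let
$I(\D_{\mathrm{ell}})$ be the left ideal of elements that kill
$1\in\Ell_T^0$.

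\begin{theorem}\label{t:elliptic}
Let $G$ be semisimple. The map $j^*\colon\Ell_G^*(X)\to
\Ell_T^*(X)^{I(\D_{\mathrm{ell}})}$ is an isomorphism for every
$G$-spectrum $X$ if and only if $G$ is simply connected.
\end{theorem}

\begin{proof}
The map $j^*$ is induced by the unit $\eta\colon\Ell\to F(\B_+,\Ell)$,
and $I(\D_{\mathrm{ell}})$ consists of the $\Delta$ with
$\Delta\eta=0$. By duality, a module map $\zeta\colon
F(\B_+,\Ell)\to\Ell$ is the same as a class in $\Ell^G_0(\B)$. The
composite $\zeta\eta$ is multiplication by the image
$b(\zeta)\in\Ell_G^0$ of this class under the map from $\B$ to a
point. If $b(\zeta)$ is a unit, we can rescale so that $\zeta\eta=1$.
Then $j^*$ is injective. It is also onto the invariants, because
$1-\eta\zeta\in I(\D_{\mathrm{ell}})$.

Let $G$ be simply connected, and let $V$ be the tangent space of $\B$
at the base point. Restricting to $T$ and collapsing $\B$ onto $S^V$
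gives the Wirthm\"uller isomorphism
$\Ell_0^G(\B)\cong\Ell_T^0(S^{-V})$. The roots span a sublattice of
finite index in $\X(T)$, so $\Theta$ is relatively ample on the
abelian scheme $C_T$. Hence $\OO(\Theta)$ has no higher cohomology,
and its sections commute with base change. By (E3) and the descent
spectral sequence,
$$\Ell_0^G(\B)\cong H^0(C_T,\OO(\Theta)).$$

Let $\zeta$ correspond to $f$. The isotropy group in $T$ of a
non-fixed point of $\B$ lies in the kernel of a root. So over
$C_T\setminus\Theta$ the homology sheaf of $\B$ is that of $\B^T=W$,
and $\zeta$ restricts to a tuple of functions $(f_w)_{w\in W}$. The
collapse sends all fixed points but the base point to $\infty$, so
$f_1=f$. Since $\zeta$ is $G$-equivariant, its restriction is Weyl
invariant, so $f_w=w(f)$. The function on $C_T$ underlying
$b(\zeta)|_T$ is therefore $\sum_ww(f)\in H^0(C_T,\OO)=O$. By Theorem
\ref{t:rains}, the linear form $f\mapsto\sum_ww(f)$ is nonzero modulo
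every maximal ideal of $O$. So we can choose $f$ with $\sum_ww(f)=1$.

We claim that $b(\zeta)$ is then a unit. By (E1) and (E2) it is enough
to show, for abelian $H\subseteq G$, that the function on $C_H$
underlying $b(\zeta)|_H$ has no zeros. A geometric point of $C_H$
factors through an embedding $\X(A)\to C(k)$ for some closed subgroup
$A\subseteq H$, and thus lies in $C_A$. Finite subgroups of $C(k)$
have at most two generators, so $A$ is topologically generated by two
elements. The centralizer of an element of a simply connected group is
connected \cite{Bo}, so $A$ is toral. Our function therefore has the
value $1$ at this point. This proves the claim.

Conversely, suppose that $j^*$ is injective for all $X$. Take for $X$
the fibre of the map $S^0\to F(\B_+,S^0)$. This map has a
$T$-equivariant left inverse. So the pullback of $1$ to $X$ vanishes
in $\Ell_T^0(X)$, and hence in $\Ell_G^0(X)$. It follows that
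$b(\zeta)=1$ for some $\zeta$. If $G$ were not simply connected, it
would contain a non-toral subgroup $H\cong(\Z/p)^2$. In characteristic
$0$ there is a geometric point of $C_H$ given by an embedding
$\X(H)\to C(k)$. This point lies in no $C_{H'}$ with $H'\ne H$. As
$\B^H$ is empty, the homology sheaf of $\B$ vanishes there. Then
$b(\zeta)$ vanishes there as well, which contradicts $b(\zeta)=1$.
\end{proof}

\end{document}
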